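\documentclass{llncs}
\usepackage{amsmath,amssymb}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Hd}{\mathsf{H}}
\newcommand{\Fu}{\mathsf{F}}
\newcommand{\Mk}{\mathsf{M}}

\begin{document}

\title{Physically Universal Cellular Automata with Optimal Running Time}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
A cellular automaton is physically universal, in the sense of Janzing, if any transformation of a finite region can be carried out by preparing the cells around it. In 2015, Salo and T\"orm\"a gave a one-dimensional example with 16 states and radius 2 that works in polynomial time. On every alphabet with at least two symbols, we construct a reversible one-dimensional automaton that implements circuits of size $s$ in the optimal time $O(s \log s)$. It also reproduces, with linear overhead, whatever any other reversible automaton implements. Its radius is 1 as soon as there are 12 states.

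\medskip\noindent\textbf{Keywords:} cellular automaton, physical universality, reversibility, time complexity
\end{abstract}

\section{Introduction}

Most notions of universality for a cellular automaton (CA) concern well-formed inputs: one picks an encoding and ignores all other configurations. \emph{Physical universality}, proposed by Janzing \cite{Ja10}, allows no encoding. Given a finite region and a function $h$ on its patterns, we must fill in the surrounding cells so that, after a fixed number of steps, each pattern $P$ has been replaced by $h(P)$. Since $P$ is arbitrary, it may contain the same kind of machinery that is supposed to take it apart.

The first physically universal CA, a two-dimensional one, is due to Schaeffer \cite{Sc14}. Salo and T\"orm\"a \cite{SaTo17} found a one-dimensional example. Quantum CA \cite{Sc15} and Turing machines \cite{SaTo23} with the analogous property have also been constructed. All of these work in polynomial time. For a function on $n$ cells computed by $C$ gates, the proof in \cite{SaTo17} gives the bound $O((C+n^2)^3)$. That automaton has 16 states and radius 2, and grouping its cells yields one with 256 states and radius 1. The same article asks for which numbers of states and which radii physical universality is possible.

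We determine the optimal running time in one dimension, and answer that question for all but finitely many pairs of positive radius. For each $q \geq 2$ we construct a reversible CA $f_q$ with $q$ states and the following properties.
\begin{itemize}
\item It implements every function on $n$ cells computed by $C$ gates in time $O(s \log s)$, where $s = n + C$. No one-dimensional CA has a better worst case.
\item If a reversible CA $\varphi$ implements a function on $n$ cells in time $t$, then $f_q$ implements it in time $O(n+t)$, with a constant depending only on $\varphi$ and $q$.
\item For $q \geq 12$, its radius is 1.
\end{itemize}
In particular, $f_{12}$ improves on the automaton of \cite{SaTo17} in the number of states, the radius and the running time at once.

For $q \geq 12$ we keep the overall plan of \cite{Sc14,SaTo17}: let the input disperse, compute, and assemble a dispersed preimage of the output. Those proofs schedule collisions one by one, and undo the dispersal with a circuit of quadratic size. We replace both steps by parallel operations on whole beams of particles. Smaller alphabets are handled by a reduction to $f_{12}$, which uses the conveyor belts of Kim and Roush \cite{KiRo90} (see also \cite{Sa18}) and a head reminiscent of von Neumann's constructing arm \cite{Ne66}.

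\section{Definitions}

Let $A$ be a finite set with a distinguished element $0$. A \emph{cellular automaton} of \emph{radius} $\rho$ is a shift-commuting map $f : A^\Z \to A^\Z$ such that $f(x)_i$ depends only on $x_{[i-\rho,i+\rho]}$. It is \emph{reversible} if it is bijective, in which case its inverse is also a CA.

Let $D, E \subset \Z$ be finite. We say that $f$ \emph{implements} $h : A^D \to A^E$ \emph{in time $t$} if there is a \emph{gadget} $x \in A^{\Z \setminus D}$ with $f^t(x \cup P)_E = h(P)$ for all $P \in A^D$. It is \emph{physically universal} if it implements every such function. The \emph{width} of $h$ is the length $n$ of the smallest interval containing $D \cup E$. Its \emph{size} is $n$ plus the least number of NAND gates that compute it, under a fixed binary encoding of $A$.

After a translation, we have $D \cup E \subset [0,n)$. We extend $h$ to a map $A^n \to A^n$ that ignores the cells outside $D$ and writes $0$ outside $E$. It is enough to implement this extension, so we usually take $D = E = [0,n)$.

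\section{The Cellular Automaton}
\label{sec:CA}

Fix $q \geq 12$ and put $c = q - 12$. The state set of $f = f_q$ is
\[ A_q = (\{0,1\} \times \{0,1\} \times \F_3) \cup \{z_1, \ldots, z_c\}, \]
with $0 = (0,0,0)$. A cell in state $(r,l,d)$ holds an \emph{R-particle} if $r = 1$, an \emph{L-particle} if $l = 1$, and the \emph{digit} $d$. It is a \emph{meeting} if $r = l = 1$. The states $z_j$ are \emph{walls}.

One step consists of four phases. The rules of the first two phases are applied in parallel at all cells $i$ such that none of $i-1$, $i$, $i+1$ is a wall. We write $\bar r = (r_{i-1}, r_i, r_{i+1})$, and similarly $\bar l$ and $\bar d$.
\begin{enumerate}
\item First (C1) and then (C2) is applied.
\begin{description}
\item[(C1)] If $\bar r = (0,1,0)$ and $\bar l = (1,0,1)$, add $d_{i-1} + d_{i+1} + d_{i-1} d_{i+1}$ to $d_i$.
\item[(C2)] If $\bar r = (1,0,1)$ and $\bar l = (0,1,0)$, negate $d_i$.
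\end{description}
\item The following rules are applied simultaneously at all meetings $i$.
\begin{description}
\item[(M1)] If $\bar d = (0,1,0)$ and $l_{i-1} = 0$, flip $r_{i-1}$.
\item[(M2)] If $\bar d = (0,1,1)$ and $r_{i+1} = 0$, flip $l_{i+1}$.
\item[(M3)] If $d_{i-1} \neq 0$, $d_{i+1} \neq 0$ and $r_{i-1} = l_{i+1} = 0$, negate $d_i$.
\end{description}
\item R-particles move one cell to the right, and L-particles one cell to the left. A particle that would enter a wall stays in its cell and reverses its direction.
\item The cyclic permutation $(1,1,2) \mapsto z_1 \mapsto \cdots \mapsto z_c \mapsto (1,1,2)$ is applied to each cell. If $c = 0$, this does nothing.
\end{enumerate}

The digits serve as memory. Rules (C1) and (C2) compute on it, (M1) and (M2) transfer information from the digits to the particles, and (M3) transfers it back. The walls are only there to use up the surplus states.

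\begin{lemma}
The map $f$ is a reversible CA of radius $1$.
\end{lemma}

\begin{proof}
Phase 1 changes no particles, and (C1) never applies at two adjacent cells, so this phase is bijective. Phases 3 and 4 are clearly bijective.

We claim that phase 2 is an involution. It flips $r$ only in cells with $(l,d) = (0,0)$, and $l$ only in cells with $(r,d) = (0,1)$, so it preserves the set of meetings. It negates a digit only in a meeting whose left neighbor has a nonzero digit. Hence it preserves the truth values of the conditions of (M1) and (M2). The same holds for (M3), since $r_{i-1}$ and $l_{i+1}$ can be flipped only if $d_{i-1} = 0$. This proves the claim.

After phase 3, the particles of cell $i$ are particles of the cells $i-1$, $i$, $i+1$, modified at most by a rule applied at $i$. Its digit is also modified only by rules applied at $i$. If $i$ is a meeting, then phase 1 applies at none of these three cells, so phase 2 sees their original digits. Thus the radius is 1. \qed
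\end{proof}

\section{Tape Programs}

We describe computations in an auxiliary model. It has $k$ \emph{tapes} $u_1, \ldots, u_k \in \F_3^\Z$. An \emph{instruction} shifts one tape by one position in either direction, or performs one of the pointwise operations
\[ u_i \leftarrow -u_i, \qquad u_i \leftarrow u_i + u_j, \qquad u_i \leftarrow u_i + u_j u_{j'}, \]
where $i$, $j$, $j'$ are distinct. A \emph{program} is a finite sequence of instructions. Inverting an instruction or exchanging two tapes takes $O(1)$ instructions.

Symbols of finite alphabets are encoded as strings of digits of a fixed length, with $0$ encoded by zeros. A program starts with its input on tape 1, beginning at position 0 and surrounded by zeros. Tape 2 holds a single 1, at position 0, and tape 3 holds 1 everywhere. These two tapes are never modified. The other tapes are initially zero. The program \emph{computes} a map between sets of words of fixed lengths if it leaves the output on tape 1 in the same format.

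A map has \emph{cost} $O(\ell)$ if it is computed by a program of length $O(\ell)$ on $O(1)$ tapes. Costs add up under a bounded number of compositions, as each factor can be given fresh tapes.

A tape that vanishes at the negative positions can be used as a stack whose top is at position 0. To copy the top of $u_i$ onto $u_j$, shift $u_j$ right and add $u_2 u_i$ to it. To move the top, continue by subtracting $u_2 u_j$ from $u_i$ and shifting $u_i$ left. A digit is discarded by moving it to a garbage stack. Every function of boundedly many digits is a polynomial, so it can also be evaluated with $O(1)$ instructions. Thus the following \emph{routine} operations have linear cost: reversing a word, splitting or merging words in a prescribed pattern, inserting a fixed word, and applying a fixed local function along a word.

The next lemma combines two known ideas. The first is to evaluate circuits by merging, in the spirit of \cite{Pi77,Va76}. The second is Bennett's method of erasing by uncomputing \cite{Be73}.

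\begin{lemma}
\label{lem:Cost}
\begin{enumerate}
\item A function of size $s \geq 2$ has cost $O(s \log s)$.
\item Fix a reversible CA $\varphi$. The map that pads a word of length $m$ with zeros, applies $\varphi^t$ and returns the contents of the original $m$ cells has cost $O(m+t)$.
\end{enumerate}
\end{lemma}

\begin{proof}
For the first claim, insert copying gates to obtain a circuit with $O(s)$ nodes, each of fan-in and fan-out at most 2. Order the nodes topologically, with the inputs first and the outputs last. Input nodes pop an input stack, and output nodes push on an output stack. The values of a set of wires are always listed in the order of their target nodes, with the earliest on top.

For an interval $J$ of nodes, we define a procedure that replaces the list of wires entering $J$, on top of a main stack, by the list of wires leaving $J$. For a single node this takes $O(1)$ instructions. Otherwise, split $J$ into halves $J_1 < J_2$. The wires entering $J_1$ are on top, so we can run the procedure for $J_1$. Merge its result with the remaining wires entering $J$. Now the wires entering $J_2$ are on top. Run the procedure for $J_2$, and merge its result with the wires that lead from $J_1$ past $J$.

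The order of each merge depends only on the circuit, so with two auxiliary stacks it takes $O(|J|)$ instructions. The total is $O(s \log s)$.

For the second claim, distribute the input on a group of tapes so that position $i$ holds the code of $x_i$, where $x$ is the padded configuration. The local rule is given by polynomials, so a program of bounded length computes the code of $\varphi(x)$ on scratch tapes. Add it to a second group of tapes, and run that program backward to clear the scratch tapes. Doing the same with $\varphi^{-1}$ and subtraction, we obtain
\[ (x, 0) \mapsto (x, \varphi(x)) \mapsto (0, \varphi(x)) \mapsto (\varphi(x), 0) \]
in $O(1)$ instructions. Repeat this $t$ times and copy out the result. \qed
\end{proof}

\section{The Diffusion Lemma}

The rules can create particles, and walls can turn them around. Even so, a finite pattern separates into two non-interacting streams in linear time, and this holds in both directions of time.

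\begin{lemma}[Diffusion Lemma]
\label{lem:Diffusion}
Let $x \in A_q^\Z$ vanish outside $[0,n)$, and let $\tau = (c+2)(n+1)$. Then $f^\tau(x)$ and $f^{-\tau}(x)$ contain no walls. In $f^\tau(x)$, all R-particles lie to the right of $n$ and all L-particles to the left of $0$. In $f^{-\tau}(x)$, all R-particles lie to the left of $0$ and all L-particles to the right of $n$.
\end{lemma}

\begin{proof}
Let $i$ be the leftmost cell that is a wall or holds an R-particle. Rule (M1) may create an R-particle at $i-1$, but it then moves to $i$. Reflections create R-particles only to the right of walls, and walls arise only from meetings. Hence $i$ never decreases.

We show that $i$ increases within $c+2$ steps. If cell $i$ is not a wall and (M1) does not apply at it, then $i$ increases at once. If (M1) applies, then $d_i = 1$, so no wall is formed at $i$ in this step. Moreover, the L-particle of the meeting moves to $i-1$, where it prevents (M1) from applying at $i$ in the next step. Finally, a wall becomes $(1,1,2)$ within $c$ steps, and (M1) does not apply in that state.

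The mirror argument, with (M2) in place of (M1), applies to the rightmost cell that is a wall or holds an L-particle. Together these prove the claims about $f^\tau(x)$.

Under $f^{-1}$, the phases are undone in reverse order, and L-particles move to the right. Let $i$ be the leftmost cell that is a wall or holds an L-particle. Phase 2 creates L-particles only to the right of meetings, and reflections only to the right of walls. Thus $i$ never decreases, and it increases whenever cell $i$ is not a wall after phase 4 has been undone. This happens within $c+1$ steps. The argument for R-particles is symmetric. \qed
\end{proof}

\section{Manipulating Beams}

\subsection{Crossings and Probes}

In the absence of walls, it is convenient to use coordinates that move with the particles. At time $t$, the \emph{R-slot} $a$ is in cell $t-a$, and the \emph{L-slot} $m$ is in cell $m-t$. In both directions, a slot with a larger index travels further behind. The R-slot $a$ and the L-slot $m$ pass each other at place $(m-a)/2$ and time $(m+a)/2$. We write $l[m]$ for the content of the L-slot $m$.

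A \emph{beam} is the content of a finite interval of slots of one kind. We always take the interval large enough to hold the particles that will be created in it. The \emph{zone} of an R-beam and an L-beam is the set of cells within distance 3 of the places where their slots pass. The digits in the zone just before the crossing form its \emph{mask}.

Every rule of phases 1 and 2 needs particles of both kinds within distance 1 of each other, and has no effect if $\bar d = (0,0,0)$. A wall is created only by a meeting on the digit 2. Therefore digits change only at crossings, and \emph{two beams cross without any effect when the mask is zero}.

A \emph{probe} is a pair of particles in consecutive slots. A \emph{probe beam} consists of probes separated by at least two empty slots. It contains neither $010$ nor $101$, so (C1) and (C2) never apply when it crosses another beam.

\begin{lemma}
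\label{lem:Probe}
Let a probe in the R-slots $a, a+1$ cross an arbitrary L-beam.
\begin{enumerate}
\item Suppose that the mask is a concatenation of the words $000$ and $011$. Then the only effect is that $l[m]$ is added to $l[m+1]$ modulo $2$, where $m = a+2i$, for the middle cell $i$ of each word $011$.
\item Suppose that the mask consists of ones. Then the only effect is that $d_i$ becomes $2$ for those $i$ for which $l[m] = 1$ and $l[m+1] = 0$, where $m = a+1+2i$.
\end{enumerate}
The same holds with R and L interchanged, $010$ in place of $011$, and $-2i$ in place of $2i$.
\end{lemma}

\begin{proof}
The first mask contains neither $010$ nor $111$, so only (M2) can have an effect. Its condition $r_{i+1} = 0$ holds only for the front particle of the probe, which shares cell $i$ with the L-slot $a+2i$.

The second mask contains no zeros, so only (M3) can apply. Its condition $r_{i-1} = 0$ holds only for the rear particle. The digit 2 is thus written just as the probe leaves the cell, and no wall is formed.

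For an L-probe, note that a concatenation of $000$ and $010$ contains neither $011$ nor $111$, and use (M1). \qed
\end{proof}

\subsection{Reading and Writing}

View a beam $l$ as a sequence over $\F_2$, and define $(Xl)[m] = l[m-1]$. Let $\Pi_0$ and $\Pi_1$ be the projections to the even and the odd slots, and define the involutions $e_j = 1 + X\Pi_j$.

On the periodic mask $\cdots 011011 \cdots$, a probe performs the additions of Lemma~\ref{lem:Probe} for all $m$ in one residue class modulo 6. Three probes thus apply $e_0$ or $e_1$. A probe with front slot $a$ acts on the slots $m, m+1$ at time $(a+m)/2$, so the probes of a probe beam act in their order. Consequently, any product of $j$ factors $e_0$ and $e_1$ is applied by a single probe beam of length $O(j)$.

The following two lemmas hold for beams of either kind.

\begin{lemma}
\label{lem:Read}
There are six probe beams of length $O(1)$ and six masks with the following property. If an arbitrary beam in a given interval of $w$ slots crosses them in order, then its original content can be computed from the resulting digits at cost $O(w)$.
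\end{lemma}

\begin{proof}
A probe on a mask of ones records $l[m](1 + l[m+1])$ for all even $m$. After $e_0$ has been applied, a second such probe records
\[ l[m](1 + l[m+1] + l[m]) = l[m]\, l[m+1]. \]
The sum of the two records is $l[m]$. Three more crossings, using $e_1$, give the odd slots of $e_0 l$. Recovering $l$ from these values is routine. \qed
\end{proof}

Writing is harder, because a particle can only be created directly behind another one. We get around this with a form of the replication that linear CA exhibit at times that are powers of two.

\begin{lemma}
\label{lem:Write}
Let $Z$ be an interval of slots, and let $N \geq \max(4, 2|Z|)$ be a power of two. Consider the beam whose particles fill $Z$ and $Z-N$. There are seven probe beams of length $O(N)$ with the following property. From any $y \in \{0,1\}^Z$ with first bit $0$, we can compute seven masks at cost $O(N)$ such that, after the seven crossings, the beam equals $y$ on $Z$. Its other particles lie in $Z-N$ or at most $2N$ slots behind $Z$.
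\end{lemma}

\begin{proof}
For each $m \in Z$ with $y[m] = 1$, we flip slot $m$ if $m$ is odd, and slot $m-N$ if $m$ is even. The slot in front of a flipped slot is occupied and is never flipped. By Lemma~\ref{lem:Probe}, one probe with a suitable mask performs all the flips in one residue class modulo 6, and producing this mask is routine. After six crossings, the beam $l$ satisfies $l[m] + l[m-N] = y[m]$ for $m \in Z$.

The seventh crossing applies $U^N$, where $U = e_1 e_0$. We have $U = 1 + X + X^2 \Pi_0$ and $U^{-1} = 1 + X + X^2 \Pi_1$, so $U + U^{-1} = X^2$. Squaring repeatedly gives $U^j + U^{-j} = X^{2j}$, that is, $U^{2j} = 1 + X^{2j} U^j$, for all powers of two $j$. Hence
\[ U^N = 1 + X^N + X^{3N/2} U^{N/4}. \]
The operators $e_j$ never extend a beam at its front, and $|Z| \leq N/2$. The last term therefore contributes only behind $Z$. The first two terms give $y$ on $Z$, and in front of $Z$ they vanish outside $Z-N$. Finally, each of the $2N$ factors of $U^N$ extends the beam by at most one slot. \qed
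\end{proof}

\subsection{Computing with the Digits}

A whole program can be executed in one crossing. One beam is a periodic clock, and the other carries the instructions.

\begin{lemma}
\label{lem:Compute}
Let $I$ be an interval containing $0$, and let $H$ be a map from a subset of $\F_3^I$ to $\F_3^I$ of cost $O(\ell)$, where $\ell \geq |I|$. There are a number $W = O(\ell)$, an R-beam and an L-beam in the slots $[-W,W]$, and a choice of digits outside $I$, such that the crossing applies $H$ to the digits on $I$. The beams are unchanged, no walls appear, and all nonzero digits stay in $[-W,W]$.
\end{lemma}

\begin{proof}
Let $\kappa \geq 8$ be an even constant, to be fixed below. For $j = 0, \ldots, \kappa-1$, regard the digits $(d_{\kappa p + j})_{p \in \Z}$ as tape $j$. The R-beam occupies the slots congruent to $0$, $\kappa$ or $\kappa+2$ modulo $2\kappa$, and for now we take it to be infinite. The L-beam uses only odd slots. There are then no meetings, so only (C1) and (C2) apply.

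\paragraph{Gates.}
A lone L-particle in slot $m$ triggers (C2) exactly at the cells congruent to $(m-\kappa-1)/2$ modulo $\kappa$. This gives the operation $N_j$ that negates the digits in any chosen class $j$ modulo $\kappa$.

Next, let $G_j$ be the effect of two L-particles in the slots $2j \pm 1$. They trigger (C1) at the cells of class $j$. They also trigger rules in the classes $j + \kappa/2 - 1$ and $j + \kappa/2$, but these involve only the classes from $j + \kappa/2 - 2$ to $j + \kappa/2 + 1$, which are distinct from $j-1$, $j$ and $j+1$. Since $G_j$ permutes the contents of disjoint groups of at most four cells, it has bounded order, and its inverse is available too.

Lone particles and pairs that are placed at least 10 slots apart act in their order, as the L-slot $m$ passes cell $i$ at time $m-i$. Each of these operations thus takes $O(1)$ slots.

Let $\alpha$ and $\beta$ be the digits to the left and right of a cell of class $j$. In the commutator $N_{j-1} G_j N_{j-1} G_j^{-1}$, the effects on the distant classes cancel. What remains is the addition of
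\[ (-\alpha + \beta - \alpha\beta) - (\alpha + \beta + \alpha\beta) = \alpha + \alpha\beta \]
to that cell. The conjugate of this operation by $N_{j+1}$ adds $\alpha - \alpha\beta$. Combining the two, we can add $\alpha$ or $\alpha\beta$, and by symmetry also $\beta$.

Additions and negations let us exchange the digits of adjacent classes. We can therefore permute the tapes arbitrarily and execute every pointwise instruction. If we exchange the cells $\kappa p - 1$ and $\kappa p$ for all $p$, and then the tapes $0$ and $\kappa-1$, one of these tapes is shifted left and the other right. So we can shift any tape, provided that another one is shifted in the opposite direction. Tape 0 will absorb these opposite shifts.

\paragraph{Running the program.}
Enlarge $I$ to the form $[-\kappa L, \kappa L)$, so that the input fills the positions $[-L,L)$ of every tape. Shift each tape $j$ right by $(2j - \kappa + 1)L$; these numbers sum to zero. Then add all other tapes to tape 1. The positions $[-\kappa L, \kappa L)$ of tape 1 now hold the whole input, sorted by residue classes.

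Take a program of length $O(\ell)$ that computes $H$ in this format. The sorting can be undone and redone in $\kappa$ passes, with a number of stacks independent of $\kappa$. We can thus fix $\kappa$ larger than the number of tapes of the program. An instruction moves information by at most one position, so for some $\Lambda = O(\ell)$ with $\Lambda \geq \kappa L$, the output depends only on the positions $[-\Lambda,\Lambda]$.

Shift the tapes $2, \ldots, \kappa-1$ left by $3\Lambda$. The digits that arrive in $[-\Lambda,\Lambda]$ come from outside $I$. We choose them to be the initial contents that the program expects, and let all other digits outside $I$ be zero. These constants did not affect $[-\Lambda,\Lambda]$ in the earlier additions.

Now run the program. Afterwards, shift all tapes except tape 1 by a further $O(\Lambda)$ positions, so that they vanish on $[-\Lambda,\Lambda]$. Add tape 1 to each of them, and undo the very first shifts. This leaves the output on $I$.

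We have used $O(\ell)$ operations, and each spreads the nonzero digits by $O(1)$ cells. The R-beam can therefore be truncated to $O(\ell)$ slots without changing the outcome. \qed
\end{proof}

\section{Physical Universality}

We now put the pieces together. The freedom to choose the final time will be needed in the next section.

\begin{theorem}
\label{thm:Main}
For all $q \geq 12$ and $k$, there is a constant $C$ with the following property. If $h : A_q^n \to A_q^n$ is computed by a program of length at most $\ell$ on $k$ tapes, where $\ell \geq n$, then the reversible radius-$1$ automaton $f_q$ implements $h$ in time $T$ for every $T \geq C\ell$.
\end{theorem}

\begin{proof}
We identify patterns on $[0,n)$ with their paddings by zeros. Let $\tau$ be as in Lemma~\ref{lem:Diffusion}. For an input $P$, put $x = f^\tau(P)$ and $y = f^{-\tau}(h(P))$. Choose $w = O(n)$ with $w \geq 4(n+\tau)$ such that $x$ and $y$ always vanish outside $[-w/2, w/2]$. Let $N$ be a power of two with $8w \leq N < 16w$, and let $M$ be a large constant multiple of $N$.

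There are three groups of beams, centered at the following slots.
\begin{center}
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{|l|c|c|}
\hline
Group & R-beams & L-beams \\
\hline
Reading & $2iM$, \ $0 \leq i \leq 6$ & $16jM$, \ $0 \leq j \leq 6$ \\
Computation & $\lfloor T/2 \rfloor$ & $\lfloor T/2 \rfloor$ \\
Writing & \ $T - 2iM$, \ $0 \leq i \leq 7$ \ & \ $T - 16jM$, \ $0 \leq j \leq 7$ \ \\
\hline
\end{tabular}
\end{center}
Each reading or writing beam lies within $M/3$ of its center. The zone of the $i$th R-beam and the $j$th L-beam is centered at $(8j-i)M$ in the first group, and at $(i-8j)M$ in the third. Within a group, these zones are pairwise disjoint and contained in $I = [-57M, 57M]$, and each beam finishes one crossing before it starts the next.

The computation beams will be those of Lemma~\ref{lem:Compute}, delayed by $\lfloor T/2 \rfloor$ steps, for some $W = O(\ell)$ with $W \geq 57M$. Beams from different groups pass each other at distance at least $(T/2 - W - 114M)/2$ from the origin. If $C$ is large, this exceeds $W+3$. All nonzero digits will stay in $[-W,W]$, so these crossings have no effect, and we can follow the groups one at a time.

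\paragraph{Diffusion Stage.}
The gadget is zero on $[-M/2, M/2]$, so at time $\tau$ the configuration near the origin is $x$. By Lemma~\ref{lem:Diffusion}, there are no walls, and the particles of $x$ have already passed each other. They form the two reading beams of index 0. The digits of $x$ remain in the central zone.

\paragraph{Reading Stage.}
The other twelve reading beams are the probe beams of Lemma~\ref{lem:Read}. The gadget holds the corresponding masks in the zones where they cross the beams of index 0, and zero digits elsewhere in $I$. After these crossings, $x$ can be computed from the digits on $I$ at cost $O(n)$.

\paragraph{Computation Stage.}
Let $H$ be the map that takes the digits on $I$ and computes in turn $x$, $P = f^{-\tau}(x)$, $h(P)$, $y$, and finally the masks specified in the next stage. By Lemmas~\ref{lem:Cost} and~\ref{lem:Write}, it has cost $O(\ell)$. The masks depend only on differences of slots, so $H$ does not depend on $T$. Lemma~\ref{lem:Compute} provides the two computation beams and the digits of the gadget outside $I$.

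\paragraph{Writing Stage.}
We want $y$ to appear at time $T-\tau$. Its particles must then occupy slots of $Z = [T-w, T+w]$ other than the first one. The writing R-beam of index 0 initially fills $Z$ and $Z-N$, and the L-beam of index 0 fills $Z$ and $Z-2N$. The other fourteen beams, and the masks on which they cross these two, are given by Lemma~\ref{lem:Write} with the parameters $N$ and $2N$, respectively. The central zone receives the digits of $y$, and all remaining digits in $I$ are zero.

Only the masks depend on $P$, so all writing beams can be placed in the gadget. After the fourteen crossings, the two beams of index 0 carry the particles of $y$ in the slots $Z$.

\paragraph{Reverse Diffusion Stage.}
The two beams of index 0 now enter the central zone, whose nonzero digits lie in $[-w/2, w/2]$. An R-particle in $Z-N$ or an L-particle in $Z-2N$ passes every particle of the other beam at distance at least $N/2 - w \geq 3w$ from the origin. These encounters have no effect.

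All other particles belong to $y$ or travel behind $Z$. By Lemma~\ref{lem:Diffusion}, up to time $T-\tau$ the R-particles among them are to the left of $0$ and the L-particles to the right of $n$. They do not interact either.

At time $T-\tau$, all slots in the cells $[-\tau, n+\tau)$ belong to $Z$, so the configuration agrees with $y$ on these cells. As the radius is 1, the cells $[0,n)$ contain $h(P)$ at time $T$. \qed
\end{proof}

\section{Small Alphabets}

To cover every $q \geq 2$, we simulate $f_{12}$ in blocks of cells. The input need not consist of such blocks, so we equip the simulation with a head that can absorb and emit arbitrary words. The input may contain heads of its own. We must make sure that these can neither block ours nor run away from it.

\subsection{The Automaton}

Let $A = \{0, \ldots, q-1\}$, $b = 27$ and $K = 1 + b \lceil \log_2 q \rceil$. Let $B = A_{12} \times \{0, 1, 2, *\}$, and call a nonzero second component a \emph{token}. Let $g$ be the reversible CA on $B^\Z$ that applies $f_{12}$ to the first component and moves the tokens one cell to the right.

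Among the words $110\,a_1 0\,a_2 0 \cdots a_{12} 0$ with $a_i \in \{0,1\}$, choose one \emph{belt block} for each of the $48^2$ elements of $B^2$, and one further block, the \emph{head} $\Hd$. Blocks have length $b$. They end in $0$ and contain $11$ only at the start, so two occurrences of blocks never overlap.

A belt block encodes an upper and a lower cell. A \emph{belt} is a maximal sequence of adjacent belt blocks. Reading its upper cells from left to right and its lower cells from right to left, we obtain a cyclic word over $B$ if the belt is finite, one configuration of $B^\Z$ if it has one end, and two if it has none. Let $S$ be the map that applies $g^{5K}$ to every belt. It preserves the positions of all blocks, so it is a reversible CA.

Let $\Mk_1$, $\Mk_2$ and $\Fu$ be the belt blocks that are blank except for an upper token $1$, $2$ and $*$, respectively. For $i \in \{1,2\}$ and $u \in A^b$, let $c_i(u)$ be the sequence of $K+1$ belt blocks that is blank except for R-particles in the first $K$ upper cells, which spell out $(i,u)$ in binary. Put $v_1 = \Mk_1 \Mk_2 \Fu^K$ and $v_2 = \Mk_2 \Fu^K$, and consider the exchanges
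\begin{equation}
\label{eq:Exchange}
v_i \, \Fu^K \, \Hd \, u \quad \longleftrightarrow \quad v_i \, c_i(u) \, \Hd .
\end{equation}
From left to right, the head \emph{absorbs} $u$, and from right to left it \emph{emits} $u$.

The map $E_i$ is defined as follows. Cut the configuration just before every occurrence of $\Mk_i$. If a piece begins with one side of~\eqref{eq:Exchange}, replace it by the other side, unless the new piece would contain a second occurrence of $\Mk_i$. A new occurrence cannot reach into the next piece, since blocks do not overlap. The cuts are therefore preserved, and $E_i$ is an involutive CA.

In this section $f = E_2 \circ E_1 \circ S$. For $q \leq 11$, this is our automaton $f_q$.

\subsection{Absorbing the Input}

Consider a left-infinite belt followed by a \emph{main head} in the cells $[-b,0)$, a pattern $P \in A^n$, and zeros. The belt represents a configuration of $B^\Z$ that is folded at the main head, and we place its origin at the fold.

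A \emph{packet} is the sequence of tokens $1\,2\,{*}^{2K}$. It is \emph{in position} if it fills the last $2K+2$ upper cells. Absorption turns it into a \emph{spent packet}, whose tokens and R-particles move together under $g$.

Given $\tau$, let $x^+(P)$ be the configuration in which the belt carries only $\tau$ packets, placed so that the $j$th one is in position at the exchanges of the $j$th step of $f$, provided that the belt gains one block in each step. Define $x^-(P)$ in the same way for $f^{-1} = S^{-1} \circ E_1 \circ E_2$. Consecutive packets are offset by $5K \pm 1$ cells. So when one of them is in position, the blocks that it occupies contain nothing else, and no other packet takes part in an exchange.

\begin{lemma}
\label{lem:Absorb}
There is $\tau = O(n)$ such that each of $f^\tau(x^+(P))$ and $f^{-\tau}(x^-(P))$ consists of a left-infinite belt, the main head starting at $b(\tau-1)$, and zeros. The belt carries only $\tau$ spent packets, whose positions do not depend on $P$.
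\end{lemma}

\begin{proof}
We first show that the main head absorbs exactly one word in each step. Let $E_i$ be the first exchange map applied in the step, $E_j$ the second, and $u$ the $b$ symbols after the main head.

If no $\Mk_i$ begins inside $u$, then $E_i$ absorbs $u$. The result matches neither side of~\eqref{eq:Exchange} for $j$, because $c_i(u)$ records $i$. If some $\Mk_i$ begins inside $u$, then $E_i$ changes neither $u$ nor anything to its left. At most one block can begin inside $u$, so no $\Mk_j$ does, and $E_j$ absorbs $u$.

Next, we bound the progress of the other heads. The \emph{potential} of a head starting at cell $p$ to the right of the main head is $p/b + \nu/K$. Here $\nu$ is the number of tokens $*$ on the belt that ends just before the head, or $0$ if there is no such belt. The maps $S^{\pm 1}$ preserve potentials. An exchange moves its head by $\pm b$ and changes $\nu$ by $\mp K$, which also preserves the potential.

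The belt of a head can gain tokens in only one other way, namely when its left end is extended by a block that begins inside a word emitted by another head. The emitting head prevents any further extension, so the gain is at most two tokens per application of $E_1$ or $E_2$.

A new head can also begin inside an emitted word. It has no belt, and starts less than $2b$ cells after the emitting head, whose belt has at least $2K$ tokens $*$. Its potential is therefore smaller than that of the emitting head.

The largest potential is initially $O(n)$, and we have shown that it grows by at most $4/K \leq 1/2$ per step. The map $S$ only rewrites existing blocks, and exchanges create blocks and nonzero symbols only within $3b$ cells of a head. After $t$ steps, all blocks and nonzero symbols to the right of the main head thus lie to the left of $O(n) + bt/2$. The main head starts at $b(t-1)$, so for some $\tau = O(n)$ none remain. \qed
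\end{proof}

\begin{theorem}
\label{thm:Small}
Apart from the bound on the radius, Theorem~\ref{thm:Main} holds for all $q \geq 2$.
\end{theorem}

\begin{proof}
Let $\tau$ be as in Lemma~\ref{lem:Absorb}. Let $\xi^+(P), \xi^-(P) \in B^\Z$ be the contents of the belts of $f^\tau(x^+(P))$ and $f^{-\tau}(x^-(P))$. Their tokens do not depend on $P$. Let $w$ be a large constant multiple of $n+\tau$. In particular, the packets of $x^\pm(P)$ stay within $[-w/4, w/4]$ during those $\tau$ steps.

Consider the map that sends the first component of $\xi^+(P)_{[-w,w]}$ to that of $\xi^-(h(P))_{[-w,w]}$. It has cost $O(\ell)$. Indeed, writing down $O(n)$ cells of $f^\tau(x^+(P))$ around the origin is routine, and Lemma~\ref{lem:Cost} recovers $P$ from them. We then compute $h(P)$, write down $O(n)$ cells of $x^-(h(P))$, use Lemma~\ref{lem:Cost} again to apply $f^{-\tau}$, and decode the belt. By Theorem~\ref{thm:Main}, $f_{12}$ implements this map in time $5Kt$ for every $t \geq t_0$, where $t_0 = O(\ell)$. We may assume $t_0 \geq w$.

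Fix such a $t$, and define $\eta \in B^\Z$ as follows. Its first component is the gadget for $f_{12}$, completed by zeros. Its tokens are those of $\xi^-$, moved $5Kt$ cells to the left. Then $\eta$ is blank on $[-w,w]$. Since $w$ is large, $g^{-j}(\eta)$ is blank on $[-w/2, w/2]$ for $0 \leq j \leq 5K\tau$.

Delete the $2\tau$ central cells of $g^{-5K\tau}(\eta)$, and superimpose the result on the belt of $x^+(P)$. This is our initial configuration. Outside $[0,n)$, it does not depend on $P$.

During the first $\tau$ steps, the added material stays away from the packets and the fold, and each absorption restores two of the deleted cells. At time $\tau$, the belt thus carries the superposition of $\eta$ and $\xi^+(P)$.

No exchange takes place in the next $t$ steps. Namely, the tokens of $\xi^+$ move away along the lower layer. Those of $\eta$ only get as far as their places in $\xi^-$, which are in the upper layer, at least $5K$ cells short of being in position. The belt therefore evolves by $g^{5Kt}$, after which it agrees with $\xi^-(h(P))$ on $[-w,w]$.

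At time $\tau+t$, the configuration thus agrees with $f^{-\tau}(x^-(h(P)))$ on all cells to the right of $-w$. Since $w$ is large, these include every cell that can influence $[0,n)$ in $\tau$ steps. Hence $[0,n)$ contains $h(P)$ at time $2\tau + t$. \qed
\end{proof}

\section{Optimality}

The time bounds announced in the introduction now follow quickly.

\begin{corollary}
\label{cor:Time}
Let $q \geq 2$, and let $h$ be a function of width $n$ and size $s \geq 2$ over the states of $f_q$.
\begin{enumerate}
\item The automaton $f_q$ implements $h$ in time $O(s \log s)$.
\item If a reversible CA $\varphi$ on the same states implements $h$ in time $t$, then $f_q$ implements it in time $O(n+t)$, where the constant depends only on $\varphi$.
\end{enumerate}
\end{corollary}

\begin{proof}
By Theorems~\ref{thm:Main} and~\ref{thm:Small}, it is enough to bound the cost of $h$. For the first claim, this is Lemma~\ref{lem:Cost}. For the second, only $O(n+t)$ cells of the gadget for $\varphi$ can influence the output. We insert them around the input as a fixed word, apply $\varphi^t$ by Lemma~\ref{lem:Cost}, and extract the output. \qed
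\end{proof}

The proof of the second claim works equally well if $\varphi$ has additional states. The first claim cannot be improved, even by an irreversible automaton.

\begin{proposition}
For every one-dimensional physically universal CA with at least two states, there are functions of size $O(n)$ that require time $\Omega(n \log n)$.
\end{proposition}

\begin{proof}
Suppose that the CA has $q$ states and radius $\rho \geq 1$. A function on $[0,n)$ that is implemented in time $t \leq T$ is determined by $t$ and by $2\rho T$ cells of the gadget. There are thus at most $(T+1) q^{2\rho T}$ such functions. The permutations of the $n$ cells give $n!$ distinct functions of size $O(n)$, so one of them requires $T = \Omega(n \log n)$. \qed
\end{proof}

\section{Final Remarks}

Let $\rho_0$ be the largest radius of the ten automata $f_2, \ldots, f_{11}$. We have shown that a reversible physically universal CA with optimal running time, $q \geq 2$ states and radius $\rho \geq 1$ exists whenever $q \geq 12$ or $\rho \geq \rho_0$. This leaves finitely many pairs in the question of Salo and T\"orm\"a, and we have not settled those. We made no attempt to minimize $\rho_0$ or the constants in the time bounds, and they are large.

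\begin{question}
What is the least number of states of a physically universal CA of radius $1$? Is any elementary CA physically universal?
\end{question}

In the second part of Corollary~\ref{cor:Time}, reversibility is what allows us to erase each simulated configuration once the next one is known. Keeping the whole history would take $\Theta(t(n+t))$ cells.

\begin{question}
Is there a physically universal CA that satisfies the second part of Corollary~\ref{cor:Time} for all CA $\varphi$, including the irreversible ones?
\end{question}

\begin{thebibliography}{11}

\bibitem{Be73}
C.~H. Bennett.
\newblock Logical reversibility of computation.
\newblock {\em IBM Journal of Research and Development}, 17(6):525--532, 1973.

\bibitem{Ja10}
D.~Janzing.
\newblock Is there a physically universal cellular automaton or Hamiltonian?
\newblock arXiv:1009.1720, 2010.

\bibitem{KiRo90}
K.~H. Kim and F.~W. Roush.
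\newblock On the automorphism groups of subshifts.
\newblock {\em Pure Mathematics and Applications, Series B}, 1(4):203--230, 1990.

\bibitem{Ne66}
J.~von Neumann.
\newblock {\em Theory of Self-Reproducing Automata}.
\newblock University of Illinois Press, 1966.

\bibitem{Pi77}
N.~Pippenger.
\newblock Fast simulation of combinational logic networks by machines without random-access storage.
\newblock In {\em Proc. 15th Allerton Conference on Communication, Control, and Computing}, 1977.

\bibitem{Sa18}
V.~Salo.
\newblock A note on subgroups of automorphism groups of full shifts.
\newblock {\em Ergodic Theory and Dynamical Systems}, 38, 2018. arXiv:1507.00820.

\bibitem{SaTo17}
V.~Salo and I.~T\"orm\"a.
\newblock A one-dimensional physically universal cellular automaton.
\newblock arXiv:1501.03988, 2015. Conference version in {\em Proc. CiE 2017}, Lecture Notes in Computer Science, Springer.

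\bibitem{SaTo23}
V.~Salo and I.~T\"orm\"a.
\newblock A physically universal Turing machine.
\newblock {\em Journal of Computer and System Sciences}, 132:16--44, 2023.

\bibitem{Sc14}
L.~Schaeffer.
\newblock A physically universal cellular automaton.
\newblock {\em Electronic Colloquium on Computational Complexity}, TR14-084, 2014.

\bibitem{Sc15}
L.~Schaeffer.
\newblock A physically universal quantum cellular automaton.
\newblock In {\em Proc. AUTOMATA 2015}, Lecture Notes in Computer Science, Springer, 2015.

\bibitem{Va76}
L.~G. Valiant.
\newblock Universal circuits (preliminary report).
\newblock In {\em Proc. 8th ACM Symposium on Theory of Computing}, pages 196--203, 1976.

\end{thebibliography}

\end{document}
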